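\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dz}{\,\mathrm dz}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
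\newcommand{\by}{\mathbf y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\bet}{\boldsymbol\eta}

\title{Weak Solutions for a Diffuse Interface Model with\\ Different Densities and Different Rheologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions of a Navier-Stokes/Cahn-Hilliard system for two incompressible non-Newtonian fluids of different densities in dimension $d=2,3$. The viscous stress may be given by any locally bounded, frame indifferent, maximal monotone law which depends continuously on the order parameter and is coercive with an exponent $p>\frac{2d}{d+2}$. No growth condition from above is imposed. In particular, the two fluids may have unrelated power-law exponents, yield stresses, or viscosities of faster than polynomial growth. The result covers smooth and singular free energies, degenerate mobilities and, for the latter, a Newtonian phase of zero density. The solutions exist for data of finite energy and entropy and satisfy the energy inequality. The main tool is a solenoidal parabolic truncation which requires only $L^1$-bounds for the stress and the symmetric gradient.
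\end{abstract}

\section{Introduction}

When a polymer melt or a paste flows next to water or air, the two fluids differ in their densities and also in the form of their constitutive laws. We study such flows within the diffuse interface model of Abels, Garcke and Gr\"un \cite{AGG}, where the pure fluids correspond to the values $\pm1$ of an order parameter $\varphi$. With the interfacial thickness normalized to one, the equations read
\begin{align}
\partial_t(\varrho\bv)+\Div(\bv\otimes\bM)-\tfrac12R\bv-\Div\bS+\nabla\pi&=-\Div(\nabla\varphi\otimes\nabla\varphi),\label{eq:1}\\
\Div\bv=0,\qquad \bS&\in\cS(\varphi,\bD\bv),\label{eq:2}\\
\partial_t\varphi+\Div(\varphi\bv+\bj)&=0,\label{eq:3}\\
\bj=-m(\varphi)\nabla\mu,\qquad \mu&=f'(\varphi)-\Delta\varphi\label{eq:4}
\end{align}
in $Q_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d=2,3$, is a bounded domain. The unknowns are the volume averaged velocity $\bv$ with symmetric gradient $\bD\bv$, the pressure $\pi$, the viscous stress $\bS$, the order parameter $\varphi$, its diffusive flux $\bj$ and the chemical potential $\mu$. The density $\varrho=\varrho(\varphi)$, the mobility $m$, the free energy density $f$ and the possibly multivalued law $\cS$ are given. The quantities
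\begin{equation}\label{eq:MR}
\bM=\varrho(\varphi)\bv+\varrho'(\varphi)\bj,\qquad R=\varrho''(\varphi)\nabla\varphi\cdot\bj
\end{equation}
are the flux and the source in the mass balance $\partial_t\varrho+\Div\bM=R$. In the physical model $\varphi\in[-1,1]$ and $\varrho$ is affine, so that $R=0$. The term $\frac12R\bv$ is due to Abels and Breit \cite{AB}. It preserves the energy balance when $\varphi$ may leave $[-1,1]$ and $\varrho$ has to be modified there. Writing $\cN$ for the outer normal, we prescribe
\begin{equation}\label{eq:bc}
\bv=0,\quad\partial_{\cN}\varphi=\bj\cdot\cN=0\quad\text{on }\partial\Omega\times(0,T),\qquad
(\varrho\bv,\varphi)|_{t=0}=(\varrho(\varphi_0)\bv_0,\varphi_0).
\end{equation}
Two examples to keep in mind are
\begin{align}
\cS(s,\bA)&=\tau_*(s)\,\partial|\bA|+\nu_*(s)|\bA|^{p(s)-2}\bA,\label{eq:ex1}\\
\cS(s,\bA)&=\tfrac{1-s}2\,\bS_1(\bA)+\tfrac{1+s}2\,\bS_2(\bA)\label{eq:ex2}
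\end{align}
for $s\in[-1,1]$, where $\partial|\cdot|$ is the subdifferential of the norm. The first is a Herschel-Bulkley law whose yield stress, consistency and exponent depend on the phase. The second interpolates between the laws $\bS_1,\bS_2$ of the pure fluids, and its rate of growth can jump at $s=\pm1$.

For Newtonian fluids of positive densities, weak solutions were constructed by Abels, Depner and Garcke, for singular $f$ in \cite{ADG1} and for degenerate $m$ in \cite{ADG2}. The known non-Newtonian results concern stresses which are bounded from above and below in terms of one exponent $p$ common to both fluids. For equal densities, Kim, Consiglieri and Rodrigues \cite{KCR} treated $p\ge\frac{3d+2}{d+2}$, and Abels, Diening and Terasawa \cite{ADT} reached $p>\frac{2d}{d+2}$. The work closest to ours is \cite{AB}. There the densities are different, $p>\frac{2d+2}{d+2}$, the stress is strictly monotone and Lipschitz continuous in $\varphi$, the mobility is constant, $f$ has at most quartic growth, and $\varphi_0\in B^3_{2,4}(\Omega)$. A related model with a transported density was studied by Li, Duan and Guo \cite{LDG} for $p>\frac52$.

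For a single fluid, the range $p>\frac{2d}{d+2}$ was obtained in \cite{DRW} by a parabolic version of the Lipschitz truncation \cite{AF,KL}. Solenoidal truncations were introduced in \cite{BDF,BDS}, and maximal monotone laws with doubling Orlicz growth were treated in \cite{BGMS}. For rapidly growing stresses and for variable exponents, under stronger coercivity assumptions, we refer to \cite{GS} and \cite{BGSW,Ko}. These approaches work in a function space adapted to the law. In \eqref{eq:ex1} and \eqref{eq:ex2} that space depends on the unknown $\varphi$, and for degenerate mobilities the a priori estimates do not even give continuity of $\varphi$ in space-time.

We show that no such space is needed and that the upper bound on the stress can be dropped. Let $\X$ be the space of symmetric, trace free $d\times d$ matrices, and let $I=\R$ or $I=[-1,1]$. Our hypotheses are the following.
\begin{enumerate}
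\item[(A1)] $f\in C(I)$ is of class $C^2$ in the interior of $I$, and $f''\ge-\alpha$ for some $\alpha\ge0$.
\item[(A2)] For $(s,\bA)\in I\times\X$ the set $\cS(s,\bA)\subset\X$ is nonempty. Moreover:
\begin{enumerate}
\item[(i)] The graph of $\cS$ is closed in $I\times\X\times\X$, each $\cS(s,\cdot)$ is maximal monotone, and $\cS$ is bounded on $I\times\{|\bA|\le\ell\}$ for every $\ell>0$.
\item[(ii)] There are $p>\frac{2d}{d+2}$ and $\omega,C_1>0$ such that $\bB:\bA\ge\omega|\bA|^p-C_1$ whenever $\bB\in\cS(s,\bA)$.
\item[(iii)] For each $s\in I$ there are $\gamma\in(0,1]$ and $\ell_0>0$ such that $\bB:\bA\ge\gamma|\bB||\bA|$ whenever $\bB\in\cS(s,\bA)$ and $|\bA|\ge\ell_0$.
\end{enumerate}
\item[(A3)] One of the following three cases holds. We define $G\colon I\to[0,\infty]$ by $G''=1/m$ and $G(0)=G'(0)=0$, taking limits at the endpoints.
\begin{enumerate}
\item[(R)] $I=\R$, $m\in C(\R)$ and $\varrho\in C^2(\R)$ are positive, and $m,\frac1m,\varrho,\frac1\varrho,\varrho',\varrho''$ are bounded.
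\item[(S)] $I=[-1,1]$, $m\in C(I)$ is positive, $\varrho$ is affine and positive on $I$, and $f'(s)\to\pm\infty$ as $s\to\pm1$.
\item[(D)] $I=[-1,1]$, $m\in C^1(I)$ is positive on $(-1,1)$, $m(\pm1)=0$, $mf''$ is bounded, and $\varrho$ is affine with $\varrho(1)>0$, $\varrho(-1)\ge0$. If $\varrho(-1)=0$, then $\cS(-1,\cdot)$ is a linear map or $G(-1)=\infty$.
\end{enumerate}
\end{enumerate}
Condition (A2)(iii) restricts the direction of the stress and not its size. By Lemma~\ref{lem:frame} it holds automatically if the law is \emph{frame indifferent}, that is, if
\begin{equation}\label{eq:frame}
\cS(s,\bO\bA\bO^T)=\bO\,\cS(s,\bA)\,\bO^T\qquad\text{for all orthogonal }\bO.
\end{equation}
For $I=[-1,1]$, condition (i) holds for every continuous function which is monotone in $\bA$. Thus (A2) covers \eqref{eq:ex1} for all continuous $\tau_*\ge0$, $\nu_*>0$ and $p(\cdot)>\frac{2d}{d+2}$. It covers \eqref{eq:ex2} for any two continuous, monotone, frame indifferent laws which satisfy (ii). Case (D) includes $m(s)=1-s^2$ with a smooth or logarithmic $f$, and it allows a liquid to be surrounded by a Newtonian gas whose density is neglected.

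With the energy
\[
E(\bv,\varphi)=\int_\Omega\Big(\tfrac12\varrho(\varphi)|\bv|^2+\tfrac12|\nabla\varphi|^2+f(\varphi)\Big)\dx
\]
and the notation of Section~\ref{sec:prelim}, we prove:

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^2$, let $0<T<\infty$, and assume (A1)--(A3). Let $\bv_0\in L^2_\sigma(\Omega)$. Let $\varphi_0\in H^1(\Omega)$ have values in $I$ and mean value in the interior of $I$, and let $f(\varphi_0),G(\varphi_0)\in L^1(\Omega)$. Then there are
\begin{gather*}
\bv\in L^p(0,T;W^{1,p}_{0,\sigma}),\qquad \bS\in L^1(Q_T;\X),\qquad \bk\in L^2(Q_T)^d,\\
\varphi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2_{\cN})
\end{gather*}
with $\varphi\in I$ a.e.\ and $\sqrt{\varrho(\varphi)}\,\bv\in L^\infty(0,T;L^2)$ which, together with $\bj=\sqrt{m(\varphi)}\,\bk$, solve \eqref{eq:1}--\eqref{eq:bc} in the following sense.
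\begin{enumerate}
\item[a)] We have $\bS\in\cS(\varphi,\bD\bv)$ a.e.\ in $Q_T$, and for all $\bet\in C^\infty_{0,\sigma}(\Omega\times[0,T))$
\begin{multline}\label{eq:weakv}
\int_{Q_T}\Big(-\varrho(\varphi)\bv\cdot\partial_t\bet+(\bS-\bv\otimes\bM-\nabla\varphi\otimes\nabla\varphi):\nabla\bet-\tfrac12R\bv\cdot\bet\Big)\dz\\
=\int_\Omega\varrho(\varphi_0)\bv_0\cdot\bet(0)\dx .
\end{multline}
\item[b)] For all $\xi\in C^1(\overline{Q_T})$ with $\xi(T)=0$
\begin{equation}\label{eq:weakphi}
\int_{Q_T}\big(\varphi\,\partial_t\xi+(\varphi\bv+\bj)\cdot\nabla\xi\big)\dz+\int_\Omega\varphi_0\,\xi(0)\dx=0 .
\end{equation}
\item[c)] In the cases (R) and (S), $\varphi$ lies a.e.\ in the interior of $I$, $\varphi\in L^2(0,T;W^{2,6})$, and \eqref{eq:4} holds a.e.\ with $\mu\in L^2(0,T;H^1)$. In the case (D),
\begin{equation}\label{eq:weakj}
\int_{Q_T}\bj\cdot\bet\dz=-\int_{Q_T}\Big(\Delta\varphi\,\Div(m(\varphi)\bet)+(mf'')(\varphi)\nabla\varphi\cdot\bet\Big)\dz
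\end{equation}
for all $\bet\in C^1(\overline{Q_T})^d$ with $\bet\cdot\cN=0$ on $\partial\Omega$, the last term being zero where $|\varphi|=1$.
\item[d)] We have $\bS:\bD\bv\in L^1(Q_T)$, and for a.e.\ $t\in(0,T)$
\begin{equation}\label{eq:energy}
E(\bv(t),\varphi(t))+\int_{Q_t}\big(\bS:\bD\bv+|\bk|^2\big)\dz\le E(\bv_0,\varphi_0).
\end{equation}
\end{enumerate}
\end{theorem}

The condition $G(\varphi_0)\in L^1(\Omega)$ is automatic in the cases (R) and (S) and for $m(s)=1-s^2$. Case (R) contains the main theorem of \cite{AB}, see Remark~\ref{rem:AB}. Two situations are not treated here. One is $1<p\le\frac65$ for $d=3$, where the energy does not exclude concentrations of $\varrho\bv\otimes\bv$. The other is a massless phase with a nonlinear law when $G(-1)<\infty$.

The difficult part of the proof is the inclusion $\bS\in\cS(\varphi,\bD\bv)$, because the approximate stresses converge only weakly in $L^1$. As in \cite{AB}, we correct the momentum by a gradient to make it solenoidal. Three further ingredients are used. First, we build a truncation by stopping Calder\'on's reproducing formula \cite{Cal} at a scale which depends on the point. It is local and solenoidal by construction, so that no singular integral is applied to the stress. The result is an inequality of div-curl type with two independent truncation levels. Second, (A2)(iii) allows us to match these levels at each point of $Q_T$ separately, after passing to a Young measure. This is why no regularity of the growth with respect to $(x,t)$ is required. Third, the flux $\bj$ converges only weakly. We remove its contribution by measuring the momentum relative to a smooth field close to $\bv$. The use of div-curl inequalities for Young measures goes back to \cite{DHM}, and a div-curl lemma was derived from Lipschitz truncation in \cite{CDM}. For the degenerate mobility we follow Elliott and Garcke \cite{EG} and \cite{ADG2}.

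Section~\ref{sec:prelim} collects standard tools. In Section~\ref{sec:approx} we solve the system for regular coefficients, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. The truncation is constructed in Appendix~\ref{app:trunc}. Appendix~\ref{app:mono} contains two lemmas on monotone laws.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $z=(x,t)$, $Q_t=\Omega\times(0,t)$, $(\bv\otimes\bw)_{ij}=v_iw_j$ and $(\nabla\bv)_{ij}=\partial_jv_i$. Function spaces are taken over $\Omega$ unless stated otherwise, and $H^2_{\cN}=\{u\in H^2:\partial_{\cN}u=0\}$. The space $C^\infty_{0,\sigma}$ consists of smooth, compactly supported vector fields with zero spatial divergence. The closures of $C^\infty_{0,\sigma}(\Omega)$ in $L^2$ and $W^{1,q}$ are $L^2_\sigma$ and $W^{1,q}_{0,\sigma}$. An equation holds \emph{up to a gradient} in an open set $U\subset\R^{d+1}$ if it holds when tested with $C^\infty_{0,\sigma}(U)$. Korn's inequality $\|\nabla\bu\|_q\le c\|\bD\bu\|_q$ is used for compactly supported fields on $\R^d$ and $1<q<\infty$.

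Suppose that $(\varphi_n)$ is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and $(\partial_t\varphi_n)$ is bounded in $L^q(0,T;(W^{1,3})')$ for some $q>1$. Then $(\nabla\varphi_n)$ is bounded in $L^{10/3}(Q_T)$. By the Aubin-Lions-Simon theorem \cite{Sim} and interpolation, a subsequence satisfies
\begin{equation}\label{eq:ALS}
\varphi_n\to\varphi\ \text{ in }C([0,T];L^2)\cap L^4(0,T;H^1)\text{ and a.e.},\qquad\nabla\varphi_n\to\nabla\varphi\ \text{ in }L^3(Q_T).
\end{equation}
If $\varphi\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, mollification in time gives the chain rule $\frac{\dd}{\dd t}\int_\Omega g(\varphi)\xi\dx=\langle\partial_t\varphi,g'(\varphi)\xi\rangle$ for $g\in C^2(\R)$ with $g''$ bounded. Here either $\xi=1$, or $g'$ is bounded and $\xi\in H^1\cap L^\infty$.

Every bounded sequence $(Y_n)$ in $L^1(Q_T;\R^k)$ has a subsequence which generates a Young measure $(\nu_z)_{z\in Q_T}$, see \cite{Ball,Mue}. This is a family of probability measures with the following properties for every Carath\'eodory function $g$. If $g(\cdot,Y_n)$ is equi-integrable, it converges weakly in $L^1$ to $z\mapsto\langle\nu_z,g(z,\cdot)\rangle$. If $g\ge0$, then $\int\langle\nu_z,g(z,\cdot)\rangle\dz\le\liminf\int g(z,Y_n)\dz$.

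We put $V=W^{1,5}_{0,\sigma}$, which embeds compactly into $L^\infty$. We fix an $L^2$-orthonormal sequence $(\bw_i)\subset C^\infty_{0,\sigma}(\Omega)$ whose span is dense in $V$, and denote by $P_N$ the $L^2$-projection onto $X_N=\operatorname{span}\{\bw_1,\dots,\bw_N\}$. The next lemma is a form of a well-known argument for inhomogeneous fluids, cf.\ \cite{Lio,ADG1}.

\begin{lemma}\label{lem:comp}
Let $q>\frac{2d}{d+2}$, $0\le\rho_n\le C$, $\rho_n\to\rho$ a.e.\ in $Q_T$, and $\bv_n\wto\bv$ in $L^q(0,T;W^{1,q}_{0,\sigma})$. Assume that $\sqrt{\rho_n}\bv_n$ is bounded in $L^\infty(0,T;L^2)$ and that, for each $i$, the functions $t\mapsto\int_\Omega\rho_n\bv_n\cdot\bw_i\dx$, $n\ge i$, are equicontinuous on $[0,T]$. Then $\sqrt{\rho_n}\bv_n\to\sqrt\rho\,\bv$ in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
We have $\sqrt{\rho_n}\bv_n\wto\sqrt\rho\,\bv$ and $\rho_n\bv_n\wto\rho\bv$ in $L^2(Q_T)$. By the Arzel\`a-Ascoli theorem the functions in the statement converge uniformly. Hence $\int\rho_n\bv_n\cdot P_N\bv_n\dz\to\int\rho\bv\cdot P_N\bv\dz$ for each $N$. Since $W^{1,q}_{0,\sigma}$ embeds compactly into $L^2_\sigma$, there are $\delta_N\to0$ with $\|\bu-P_N\bu\|_2\le\delta_N\|\bu\|_{W^{1,q}}$ on this space. Omitting $P_N$ therefore changes both integrals by at most $C\delta_N$. So the $L^2$-norms of $\sqrt{\rho_n}\bv_n$ converge to that of $\sqrt\rho\,\bv$.
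\end{proof}

\section{The Approximated System}\label{sec:approx}

Throughout this section $m$ and $\varrho$ are as in (R). The function $f\in C^1(\R)$ is bounded below, $f'$ is Lipschitz continuous and piecewise $C^1$, and $f''\ge-\alpha$. The stress is given by a continuous function $\bSig\colon\R\times\X\to\X$ which is monotone in its second argument and satisfies, with $c,C>0$,
\begin{equation}\label{eq:Sigma}
|\bSig(s,\bA)|\le C(1+|\bA|^4),\qquad\bSig(s,\bA):\bA\ge c|\bA|^5-C.
\end{equation}

\begin{theorem}\label{thm:approx}
For $\bv_0\in L^2_\sigma$ and $\varphi_0\in H^1$ there are $\bv\in L^\infty(0,T;L^2)\cap L^5(0,T;V)$ and $\varphi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2_{\cN})$ with $\mu=f'(\varphi)-\Delta\varphi\in L^2(0,T;H^1)$ such that \eqref{eq:weakv}, \eqref{eq:weakphi} and \eqref{eq:energy} hold with $\bS=\bSig(\varphi,\bD\bv)$ and $\bk=-\sqrt{m(\varphi)}\,\nabla\mu$. Moreover,
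\begin{gather}
\frac{\dd}{\dd t}\int_\Omega\varrho(\varphi)\xi\dx=\int_\Omega(\bM\cdot\nabla\xi+R\xi)\dx\qquad\text{for all }\xi\in H^1\cap L^\infty,\label{eq:mass}\\
\int_\Omega G(\varphi(t))\dx+\frac12\int_{Q_t}|\Delta\varphi|^2\dz\le\int_\Omega G(\varphi_0)\dx+\frac{\alpha^2}2\int_{Q_t}\varphi^2\dz\qquad\text{for all }t.\label{eq:entropy}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{Step 1: Galerkin approximation.}
Let $Y_l$ be the span of the first $l$ Neumann eigenfunctions of $-\Delta$, and let $\Pi_l$ be the $L^2$-projection onto $Y_l$. We look for $\bv(t)\in X_N$ and $\varphi(t)\in Y_l$ with initial values $P_N\bv_0$ and $\Pi_l\varphi_0$ such that
\begin{gather}
\begin{aligned}
\int_\Omega\big(\varrho\,\partial_t\bv+\tfrac12\partial_t\varrho\,\bv\big)\cdot\bw\dx&+\frac12\int_\Omega\big((\bM\cdot\nabla)\bv\cdot\bw-(\bM\cdot\nabla)\bw\cdot\bv\big)\dx\\
&=-\int_\Omega\big(\bSig(\varphi,\bD\bv):\bD\bw+\varphi\nabla\mu\cdot\bw\big)\dx,
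\end{aligned}\label{eq:gal1}\\
\langle\partial_t\varphi,\xi\rangle=\int_\Omega(\varphi\bv+\bj)\cdot\nabla\xi\dx\label{eq:gal2}
\end{gather}
for all $\bw\in X_N$ and $\xi\in Y_l$. Here $\mu=\Pi_lf'(\varphi)-\Delta\varphi$, $\bj=-m(\varphi)\nabla\mu$, $\varrho=\varrho(\varphi)$, and $\bM$ is given by \eqref{eq:MR}. The matrix $(\int_\Omega\varrho\,\bw_i\cdot\bw_j\dx)_{ij}$ is uniformly positive definite, so Peano's theorem provides a local solution. Put $E_{\rm kin}=\frac12\int_\Omega\varrho|\bv|^2\dx$. The choice $\bw=\bv$ gives
\begin{equation}\label{eq:kin}
E_{\rm kin}(t)+\int_{Q_t}\big(\bSig(\varphi,\bD\bv):\bD\bv+\varphi\nabla\mu\cdot\bv\big)\dz=E_{\rm kin}(0).
\end{equation}
Adding \eqref{eq:gal2} with $\xi=\mu$, we get \eqref{eq:energy} with equality and with the projected data. The mean of $\varphi$ is constant, and $\int_\Omega\mu\dx=\int_\Omega f'(\varphi)\dx$. Hence the solution exists on $[0,T]$, and we have bounds independent of $N$ and $l$ for
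\begin{equation}\label{eq:galbounds}
\begin{gathered}
\bv\in L^\infty(0,T;L^2)\cap L^5(0,T;V),\qquad\mu\in L^2(0,T;H^1),\\
\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_{\cN})\cap H^1(0,T;(H^1)').
\end{gathered}
\end{equation}
For the last two we used $\Delta\varphi=\Pi_lf'(\varphi)-\mu$, equation \eqref{eq:gal2}, and the fact that $\Pi_l$ is a contraction on $H^1$. In both limits below we may therefore assume weak or weak-$*$ convergence in these spaces, together with \eqref{eq:ALS}.

\medskip\noindent\textbf{Step 2: the limit $l\to\infty$.}
The first integral in \eqref{eq:gal1} equals
\[
\frac{\dd}{\dd t}\int_\Omega\varrho\bv\cdot\bw\dx-\frac12\langle\partial_t\varphi,\varrho'(\varphi)\bv\cdot\bw\rangle .
\]
For fixed $N$ it follows that $\int_\Omega\varrho\bv\cdot\bw_i\dx$, $i\le N$, is bounded in $H^1(0,T)$. The matrices in Step 1 converge uniformly in $t$. So a subsequence of the velocities converges in $C([0,T];X_N)$, and $\varrho'(\varphi)\bv\cdot\bw$ converges strongly in $L^2(0,T;H^1)$. We can now pass to the limit in \eqref{eq:gal1}--\eqref{eq:kin}, and we retain \eqref{eq:energy} with the data $(P_N\bv_0,\varphi_0)$. The limit satisfies $\mu=f'(\varphi)-\Delta\varphi$ and \eqref{eq:gal2} for all $\xi\in H^1$. Since $\bv$ is solenoidal, this gives
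\begin{equation}\label{eq:chain}
\langle\partial_t\varphi,\varrho'(\varphi)\xi\rangle=\int_\Omega(\bM\cdot\nabla\xi+R\xi)\dx\qquad\text{for }\xi\in H^1\cap L^\infty.
\end{equation}
With $\xi=\bv\cdot\bw$, equation \eqref{eq:gal1} becomes
\begin{equation}\label{eq:gal3}
\frac{\dd}{\dd t}\int_\Omega\varrho\bv\cdot\bw\dx=\int_\Omega\Big(\big(\bv\otimes\bM-\bSig(\varphi,\bD\bv)\big):\nabla\bw+\big(\tfrac12R\bv-\varphi\nabla\mu\big)\cdot\bw\Big)\dx
\end{equation}
for $\bw\in X_N$. We call this solution $(\bv_N,\varphi_N,\mu_N)$.

\medskip\noindent\textbf{Step 3: the limit $N\to\infty$.}
By \eqref{eq:galbounds}, $\bM_N$ is bounded in $L^2(Q_T)$, $R_N$ in $L^2(0,T;L^1)$, and $\bv_N$ in $L^5(0,T;L^\infty)$. So the right-hand side of \eqref{eq:gal3} is bounded in $L^{5/4}(0,T;V')$. Lemma~\ref{lem:comp} yields $\bv_N\to\bv$ in $L^2(Q_T)$, hence in $L^5(0,T;L^2)$, and by Ehrling's lemma in $L^5(0,T;L^\infty)$. In view of \eqref{eq:ALS}, the factors which multiply $\nabla\mu_N$ in \eqref{eq:gal2}, \eqref{eq:kin} and \eqref{eq:gal3} converge strongly in $L^2(Q_T)$.

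Let $\overline\bSig$ be the weak limit of $\bSig(\varphi_N,\bD\bv_N)$ in $L^{5/4}(Q_T)$. The limit functions satisfy \eqref{eq:gal2}, hence \eqref{eq:weakphi}, \eqref{eq:chain} and \eqref{eq:mass}. They satisfy \eqref{eq:gal3} for all $\bw\in V$, with $\overline\bSig$ in place of $\bSig(\varphi,\bD\bv)$. In particular $\varrho\bv\in W^{1,5/4}(0,T;V')$ with initial value $\varrho(\varphi_0)\bv_0$, and $\varrho\in H^1(0,T;(W^{1,5})')$.

\medskip\noindent\textbf{Step 4: monotonicity.}
Write $\delta_hu=u(\cdot+h)-u$. Then
\[
\delta_h\big(\tfrac12\varrho|\bv|^2\big)-\delta_h(\varrho\bv)\cdot\bv+\tfrac12(\delta_h\varrho)|\bv|^2=\tfrac12\varrho(\cdot+h)|\delta_h\bv|^2\ge0 .
\]
We integrate over $\Omega\times(\tau,t)$, divide by $h$ and let $h\downarrow0$. This is possible because $\bv\in L^5(0,T;V)$ and $|\bv|^2\in L^{5/2}(0,T;W^{1,5})$. When we insert \eqref{eq:gal3} and \eqref{eq:mass}, the terms with $\bM$ and $R$ cancel. For Lebesgue points $\tau<t$ of $E_{\rm kin}$ we obtain
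\[
E_{\rm kin}(t)+\int_{\Omega\times(\tau,t)}\big(\overline\bSig:\bD\bv+\varphi\nabla\mu\cdot\bv\big)\dz\ge E_{\rm kin}(\tau).
\]
For $\bw\in V$ we have $E_{\rm kin}(\tau)\ge\int_\Omega(\varrho\bv\cdot\bw-\frac12\varrho|\bw|^2)(\tau)\dx$. Let $\tau\to0$ outside a null set, and then let $\bw\to\bv_0$ in $L^2$. The last display follows with $\tau=0$ and the right-hand side $\frac12\int_\Omega\varrho(\varphi_0)|\bv_0|^2\dx$. Along a subsequence the kinetic energies converge for a.e.\ $t$. Comparison with \eqref{eq:kin} gives, for a.e.\ $t$,
\[
\limsup_{N\to\infty}\int_{Q_t}\bSig(\varphi_N,\bD\bv_N):\bD\bv_N\dz\le\int_{Q_t}\overline\bSig:\bD\bv\dz .
\]
For $\bA\in L^5(Q_T;\X)$ we have $\bSig(\varphi_N,\bA)\to\bSig(\varphi,\bA)$ in $L^{5/4}(Q_T)$. Passing to the limit in
\[
\int_{Q_t}\big(\bSig(\varphi_N,\bD\bv_N)-\bSig(\varphi_N,\bA)\big):(\bD\bv_N-\bA)\dz\ge0
\]
and using Minty's trick, we find $\overline\bSig=\bSig(\varphi,\bD\bv)$. The choice $\bA=\bD\bv$ shows that the viscous dissipation converges, and \eqref{eq:energy} follows by lower semicontinuity. Equation \eqref{eq:weakv} follows from \eqref{eq:gal3}, since $-\int_\Omega\varphi\nabla\mu\cdot\bw\dx=\int_\Omega\nabla\varphi\otimes\nabla\varphi:\nabla\bw\dx$ for $\bw\in C^\infty_{0,\sigma}(\Omega)$.

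Finally, \eqref{eq:gal2} with $\xi=G'(\varphi)$ gives
\[
\frac{\dd}{\dd t}\int_\Omega G(\varphi)\dx=-\int_\Omega\nabla\mu\cdot\nabla\varphi\dx\le-\|\Delta\varphi\|_2^2+\alpha\|\nabla\varphi\|_2^2\le-\tfrac12\|\Delta\varphi\|_2^2+\tfrac{\alpha^2}2\|\varphi\|_2^2,
\]
which is \eqref{eq:entropy}.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We now assume (A1)--(A3). Subsequences are not relabeled.

\medskip\noindent\textbf{Step 1: regularization and uniform bounds.}
Let $n\ge2$, and let $\hat s$ be the point of $I$ nearest to $s\in\R$. Let $\bY_n(s,\bA)$ be the Yosida approximation of $\cS(s,\cdot)$, that is, the unique $\bY$ with $\bY\in\cS(s,\bA-\frac1n\bY)$. It is monotone and $n$-Lipschitz in $\bA$, and $|\bY_n(s,0)|\le\min\{|\bB|:\bB\in\cS(s,0)\}\le C$, see \cite[Proposition~2.6]{Bre}. It is continuous in $(s,\bA)$, being locally bounded with closed graph. We set
\[
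\bSig_n(s,\bA)=\bY_n(\hat s,\bA)+\tfrac1n|\bA|^3\bA,\qquad m_n(s)=m(\hat s)+\eps_n .
\]
By (A2)(ii) we have $\bY_n:\bA\ge-C_1$, so $\bSig_n$ satisfies \eqref{eq:Sigma}. Define $f_n\in C^1(\R)$ by $f_n=f$ on $[-a_n,a_n]$ and $f_n''=1$ elsewhere. The parameters are as follows.
\begin{itemize}
\item In case (R), $a_n=n$ and $\eps_n=0$.
\item In case (S), $\eps_n=0$, and $a_n\in[1-\frac1n,1)$ is chosen below.
\item In case (D), $a_n=1-\frac1n$, and $\eps_n\in(0,\frac1n]$ with $\eps_n\max_{|s|\le a_n}|f''(s)|\le1$ is chosen below.
\end{itemize}
In case (R) let $\varrho_n=\varrho$. Otherwise take a smooth $\vartheta_n$ with $\vartheta_n(s)=s$ for $|s|\le1+\frac1n$, $|\vartheta_n|\le1+\frac2n$, $0\le\vartheta_n'\le1$ and $\spt\vartheta_n'$ compact. Extend $\varrho$ affinely and put $\varrho_n=\varrho\circ\vartheta_n+(1+2|\varrho'|)/n$. Then $\frac1n\le\varrho_n(s)-\varrho(\hat s)\le\frac Cn$. In case (D) we have $m(s)\le C(1+s)\le C\varrho(s)$ on $I$. Hence in all cases
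\begin{equation}\label{eq:mrho}
m_n\le C\varrho_n,\qquad\varrho_n+|\varrho_n'|\le C .
\end{equation}
Let $G_n$ and $E_n$ be defined like $G$ and $E$ from these coefficients. Then
\begin{equation}\label{eq:fn}
\begin{aligned}
f_n(s)&\ge-C(1+s^2),&\quad G_n(s)&\ge cs^2&\quad&\text{on }\R,\\
f_n(s)&\le f(s)+\tfrac{1+\alpha}2(|s|-a_n)_+^2,&G_n(s)&\le G(s)&&\text{on }I.
\end{aligned}
\end{equation}
In particular $\limsup E_n(\bv_0,\varphi_0)\le E(\bv_0,\varphi_0)$.

Let $(\bv_n,\varphi_n,\mu_n)$ be a solution given by Theorem~\ref{thm:approx}, with associated $\bk_n,\bj_n,\bM_n,R_n$. Put
\[
\rho_n=\varrho_n(\varphi_n),\qquad\bS_n=\bY_n(\hat\varphi_n,\bD\bv_n),\qquad\bD_n=\bD\bv_n-\tfrac1n\bS_n .
\]
Then $\bS_n\in\cS(\hat\varphi_n,\bD_n)$ and
\begin{equation}\label{eq:diss}
\bSig_n(\varphi_n,\bD\bv_n):\bD\bv_n=\bS_n:\bD_n+\tfrac1n|\bS_n|^2+\tfrac1n|\bD\bv_n|^5 .
\end{equation}
We apply \eqref{eq:entropy} with Gronwall's lemma, and then \eqref{eq:energy} with \eqref{eq:fn} and (A2)(ii). This yields
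\begin{equation}\label{eq:bounds}
\begin{aligned}
&\operatorname*{ess\,sup}_{t}\int_\Omega\big(\rho_n|\bv_n|^2+\varphi_n^2+|\nabla\varphi_n|^2+|f_n(\varphi_n)|+G_n(\varphi_n)\big)\dx\\
&\quad+\int_{Q_T}\big(|\nabla^2\varphi_n|^2+|\bk_n|^2+|\bS_n:\bD_n|+|\bD_n|^p+\tfrac1n|\bS_n|^2+\tfrac1n|\bD\bv_n|^5\big)\dz\le C,
\end{aligned}
\end{equation}
where $C$ depends neither on $n$ nor on the choice of $a_n$ and $\eps_n$.

We now make this choice in the cases (S) and (D). There $R_n$ vanishes outside the set $Z_n=\{|\varphi_n|>1+\frac1n\}$. Denote its time sections by $Z_n(t)$. H\"older's inequality gives
\[
\|R_n(1+|\bv_n|)\|_{L^1(Q_T)}\le\|\varrho_n''\|_\infty\|\bj_n\|_{L^2}\|\nabla\varphi_n\|_{L^{10/3}}\big\|1+|\bv_n|\big\|_{L^5(0,T;L^\infty)}\operatorname*{ess\,sup}_t|Z_n(t)|^{1/5}.
\]
All factors except the last are bounded in terms of $n$ alone. In case (S), for $a_n$ near $1$,
\[
f_n(s)\ge\min_If+\min\{f'(a_n),-f'(-a_n)\}\,(|s|-1)_+ ,
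\]
and in case (D) we have $G_n(s)\ge(|s|-1)_+^2/(2\eps_n)$. By \eqref{eq:bounds}, for fixed $n$ the last factor tends to zero as $a_n\to1$ or $\eps_n\to0$, respectively. We fix the parameters such that
\begin{equation}\label{eq:Rsmall}
|Z_n|+\|R_n(1+|\bv_n|)\|_{L^1(Q_T)}\le\tfrac1n\qquad\text{in the cases (S) and (D).}
\end{equation}

\medskip\noindent\textbf{Step 2: weak convergence.}
Let $q=\min\{p,\frac32\}$. Then $q^*=\frac{dq}{d-q}>2$. By \eqref{eq:bounds},
\begin{equation}\label{eq:errors}
\bD\bv_n-\bD_n\to0\ \text{ in }L^2(Q_T),\qquad\tfrac1n|\bD\bv_n|^4\to0\ \text{ in }L^{5/4}(Q_T).
\end{equation}
Comparing $(\bD_n,\bS_n)$ with a point of the graph above $\ell\bS_n/|\bS_n|$, we get from (A2)(i)
\[
\ell|\bS_n|\le|\bS_n:\bD_n|+C(\ell)(|\bD_n|+\ell)\qquad\text{for every }\ell>0 .
\]
So $(\bS_n)$ is equi-integrable. Using Korn's inequality, we may assume
\begin{gather*}
\bv_n\wto\bv\ \text{ in }L^q(0,T;W^{1,q}_{0,\sigma}),\qquad\bD_n\wto\bD\bv\ \text{ in }L^p(Q_T),\\
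\bS_n\wto\bS\ \text{ in }L^1(Q_T),\qquad\bk_n\wto\bk\ \text{ in }L^2(Q_T).
\end{gather*}
Korn's inequality for the zero extension shows $\bv\in L^p(0,T;W^{1,p}_{0,\sigma})$. The fields $\varphi_n\bv_n+\bj_n$ are bounded in $L^q(0,T;L^{3/2})$, so \eqref{eq:ALS} holds. Hence $\bj_n\wto\bj=\sqrt{m(\hat\varphi)}\,\bk$ in $L^2(Q_T)$. By \eqref{eq:Rsmall} we have $\varphi=\hat\varphi\in I$ a.e., and b) follows. With $\rho=\varrho(\varphi)$ we also have
\begin{equation}\label{eq:rho}
\rho_n\to\rho\ \text{ a.e.},\qquad\varrho_n'(\varphi_n)\to\varrho'(\varphi)\ \text{ in measure},\qquad\nabla\rho_n\to\nabla\rho\ \text{ in }L^2(Q_T).
\end{equation}

We turn to c). In the cases (R) and (S), $\nabla\mu_n$ is bounded in $L^2(Q_T)$. The function $F_n(s)=f_n'(s)+\alpha s$ is nondecreasing, and
\begin{equation}\label{eq:ell}
-\Delta\varphi_n+F_n(\varphi_n)=\mu_n+\alpha\varphi_n .
\end{equation}
Let $\bar\varphi$ be the mean of $\varphi_0$, which is also the mean of $\varphi_n(t)$. Choose $\tau>0$ with $\bar\varphi\pm\tau$ in the interior of $I$. Comparison with these two points gives $\tau|F_n(s)|\le F_n(s)(s-\bar\varphi)+C(1+|s|)$ for large $n$. Testing \eqref{eq:ell} with $\varphi_n-\bar\varphi$ and using Poincar\'e's inequality, we find $\|F_n(\varphi_n)\|_{L^1(\Omega)}\le C(1+\|\nabla\mu_n\|_{L^2(\Omega)})$. This controls the mean of $\mu_n$, so $\mu_n$ is bounded in $L^2(0,T;H^1)$. Testing \eqref{eq:ell} with $F_n(\varphi_n)^5$ shows that $F_n(\varphi_n)$ and $\Delta\varphi_n$ are bounded in $L^2(0,T;L^6)$. Thus $\varphi_n$ is bounded in $L^2(0,T;W^{2,6})$, and by \cite{Sim}
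\begin{equation}\label{eq:C1}
\varphi_n\to\varphi\quad\text{in }L^2(0,T;C^1(\overline\Omega))\qquad\text{in the cases (R) and (S).}
\end{equation}
In case (S) we have $|F_n(s_n)|\to\infty$ whenever $s_n\to\pm1$, so Fatou's lemma gives $|\varphi|<1$ a.e. In both cases $f_n'(\varphi_n)\to f'(\varphi)$ a.e.\ and hence weakly in $L^2(Q_T)$. This proves \eqref{eq:4}.

In case (D), integration by parts gives \eqref{eq:weakj} for $\bj_n,\varphi_n,m_n,f_n$. The functions $m_n'$ and $m_nf_n''$ are uniformly bounded and converge to $m'$ and $mf''$ locally uniformly in $(-1,1)$. Since $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=1\}$, \eqref{eq:ALS} implies
\[
\nabla m_n(\varphi_n)\to\nabla m(\varphi),\qquad(m_nf_n'')(\varphi_n)\nabla\varphi_n\to(mf'')(\varphi)\nabla\varphi\qquad\text{in }L^2(Q_T).
\]
As $\Delta\varphi_n\wto\Delta\varphi$ in $L^2(Q_T)$, we obtain \eqref{eq:weakj}.

\medskip\noindent\textbf{Step 3: strong convergence of the momentum.}
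By \eqref{eq:mrho} and \eqref{eq:bounds}, the fields $\bN_n=\bM_n/\sqrt{\rho_n}$ are bounded in $L^2(Q_T)$. We may assume $\bN_n\wto\bN$. Then $\bM_n\wto\bM=\sqrt\rho\,\bN$, with $\bM$ as in \eqref{eq:MR}. The product $\bv_n\otimes\bM_n=\sqrt{\rho_n}\bv_n\otimes\bN_n$ is bounded in $L^2(0,T;L^1)$. In case (R),
\[
\|R_n\bv_n\|_{L^1(\Omega)}\le C\|\nabla\varphi_n\|_{L^\infty(\Omega)}\|\bj_n\|_{L^2(\Omega)},
\]
and the right-hand side is equi-integrable on $(0,T)$ by \eqref{eq:C1}. In the other cases we have \eqref{eq:Rsmall}. Together with \eqref{eq:errors} and the equi-integrability of $\bS_n$, this shows that $\frac{\dd}{\dd t}\int_\Omega\rho_n\bv_n\cdot\bw_i\dx$ is equi-integrable for each $i$. So Lemma~\ref{lem:comp} applies. Moreover, $\sqrt{\rho_n}\bv_n$ is bounded in $L^\infty(0,T;L^2)\cap L^q(0,T;L^{q^*})\subset L^{q(d+2)/d}(Q_T)$. Fixing $r\in(2,q\frac{d+2}d)$, we conclude that
\begin{equation}\label{eq:strong}
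\sqrt{\rho_n}\,\bv_n\to\sqrt\rho\,\bv\qquad\text{in }L^r(Q_T).
\end{equation}
It follows that
\begin{equation}\label{eq:products}
\bv_n\otimes\bM_n\wto\bv\otimes\bM,\qquad R_n\wto R,\qquad R_n\bv_n\wto R\bv\qquad\text{in }L^1(Q_T).
\end{equation}
For the last assertion in case (R), note that $\varrho''(\varphi_n)\bv_n$ converges in $L^2(Q_T)$ and is bounded in $L^\infty(0,T;L^2)$. By \eqref{eq:C1} and dominated convergence in time, $\varrho''(\varphi_n)\bv_n\otimes\nabla\varphi_n$ then converges in $L^2(Q_T)$. In the cases (S) and (D) we use \eqref{eq:Rsmall} and $R=0$. We can now pass to the limit in the momentum equation and obtain \eqref{eq:weakv}.

\medskip\noindent\textbf{Step 4: relative momentum and truncation.}
Fix $q_0>1$ with
\[
q_0<\min\{q,\tfrac54\},\qquad\tfrac1{q_0}>\tfrac12+\max\big\{\tfrac1r,\tfrac1{q^*}\big\}.
\]
We claim that
\begin{equation}\label{eq:vgradrho}
\bv_n\otimes\nabla\rho_n\to\bv\otimes\nabla\rho\qquad\text{in }L^{q_0}(Q_T).
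\end{equation}
On $\{\rho>0\}$ both factors converge in measure, by \eqref{eq:rho} and \eqref{eq:strong}. On $\{\rho=0\}$ we have $\nabla\rho_n\to\nabla\rho=0$ in measure, while $\bv_n$ is bounded in $L^1$. So the product converges in measure on $Q_T$. Its factors are bounded in $L^q(0,T;L^{q^*})$ and $L^\infty(0,T;L^2)$, and Vitali's theorem gives \eqref{eq:vgradrho}.

Let $\bb\in C_0^\infty(Q_T)^d$ be arbitrary. By the momentum equation and \eqref{eq:mass}, we have up to a gradient in $Q_T$
\begin{equation}\label{eq:relative}
\partial_t\big(\rho_n(\bv_n-\bb)\big)=\Div(\bS_n+\widetilde\bK_n)+\widetilde\bg_n,
\end{equation}
where
\begin{align*}
\widetilde\bK_n&=\tfrac1n|\bD\bv_n|^3\bD\bv_n-\nabla\varphi_n\otimes\nabla\varphi_n-\sqrt{\rho_n}(\bv_n-\bb)\otimes\bN_n,\\
\widetilde\bg_n&=R_n(\tfrac12\bv_n-\bb)-\rho_n\partial_t\bb-(\bM_n\cdot\nabla)\bb .
\end{align*}
Both sequences converge weakly in $L^1(Q_T)$. Let $\bK_n$ and $\bg_n$ be their differences from their limits. The first two terms of $\widetilde\bK_n$ converge strongly in $L^{q_0}(Q_T)$. Therefore \eqref{eq:strong} gives
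\begin{equation}\label{eq:Ksmall}
\limsup_{n\to\infty}\|\bK_n\|_{L^{q_0}(Q_T)}\le C\|\sqrt\rho\,(\bv-\bb)\|_{L^r(Q_T)}
\end{equation}
with $C$ independent of $\bb$. The field $\bq_n=\rho_n(\bv_n-\bb)-\rho(\bv-\bb)$ tends to zero in $L^2(Q_T)$. By \eqref{eq:rho} and \eqref{eq:vgradrho},
\[
\nabla\bq_n-\rho\nabla(\bv_n-\bv)=(\rho_n-\rho)\nabla(\bv_n-\bb)+(\bv_n-\bb)\otimes\nabla\rho_n-(\bv-\bb)\otimes\nabla\rho\to0
\]
in $L^{q_0}(Q_T)$. Taking the trace, we get $\Div\bq_n\to0$ in $L^{q_0}(Q_T)$. Let $\Delta_D^{-1}\colon L^{q_0}\to W^{2,q_0}$ be the inverse of the Dirichlet Laplacian, and put $\bu_n=\bq_n-\nabla\Delta_D^{-1}\Div\bq_n$. Then $\Div\bu_n=0$ and
\begin{equation}\label{eq:un}
\bu_n\to0,\qquad\bD\bu_n-\rho(\bD_n-\bD\bv)\to0\qquad\text{in }L^1(Q_T).
\end{equation}
Subtracting from \eqref{eq:relative} its limit, we find
\[
\partial_t\bu_n=\Div(\bS_n-\bS+\bK_n)+\bg_n\qquad\text{up to a gradient in }Q_T.
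\]

Let $(\nu_z)$ be the Young measure generated by a subsequence of $(\bD_n,\bS_n)$. It does not depend on $\bb$. We denote its variables by $(\bA,\bB)\in\X\times\X$ and write $[\bH]_\Lambda=\min\{1,\Lambda/|\bH|\}\bH$. Let $U\subset Q_T$ be a cylinder, $\zeta\in C_0^\infty(U;[0,1])$, and $\lambda,\Lambda>0$. We apply Theorem~\ref{thm:trunc} with $\bH_n=\bS_n-\bS$. By \eqref{eq:Ksmall}, \eqref{eq:un} and the equi-integrability of $(\bD_n,\bS_n)$, it gives
\begin{multline*}
\Big|\int_U\zeta\rho\,\big\langle\nu_z,[\bB-\bS]_\Lambda:(\bA-\bD\bv)\big\rangle\dz\Big|\\
\le c\int_U\big\langle\nu_z,\Lambda(\rho|\bA-\bD\bv|-\lambda)_++\lambda(|\bB-\bS|-\Lambda)_+\big\rangle\dz+C\|\sqrt\rho\,(\bv-\bb)\|_{L^r(Q_T)},
\end{multline*}
where $c=c(d)$ and $C$ is independent of $\bb$. Since $C_0^\infty(Q_T)$ is dense in $L^r(Q_T,\rho^{r/2}\dd z)$, the last term can be omitted. Let $\zeta\uparrow1_U$, and then shrink $U$ to a Lebesgue point. We get the same inequality for the integrands at a.e.\ $z$, first for rational $\lambda,\Lambda$ and by continuity for all $\lambda,\Lambda>0$. If $\rho(z)>0$, we replace $\lambda$ by $\rho(z)\lambda$ and divide by $\rho(z)$. Thus, for a.e.\ $z\in\{\rho>0\}$ and all $\lambda,\Lambda>0$,
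\begin{equation}\label{eq:divcurl}
\big|\big\langle\nu_z,[\bB-\bS]_\Lambda:(\bA-\bD\bv)\big\rangle\big|\le c\,\big\langle\nu_z,\Lambda(|\bA-\bD\bv|-\lambda)_++\lambda(|\bB-\bS|-\Lambda)_+\big\rangle .
\end{equation}

\medskip\noindent\textbf{Step 5: identification of the stress.}
The barycenter of $\nu_z$ is $(\bD\bv(z),\bS(z))$. The distance from $(\varphi,\bD_n,\bS_n)$ to the closed graph of $\cS$ is at most $|\varphi-\hat\varphi_n|$, which tends to zero a.e. Hence $\nu_z$ is supported in the graph of $\cS(\varphi(z),\cdot)$ for a.e.\ $z$. Since $\bB:\bA\ge-C_1$ on the graph,
\begin{equation}\label{eq:lsc}
\int_{Q_t}\langle\nu_z,\bB:\bA\rangle\dz\le\liminf_{n\to\infty}\int_{Q_t}\bS_n:\bD_n\dz<\infty\qquad\text{for }0<t\le T .
\end{equation}
By (A2)(i) and (iii), the function $|\bA||\bB|+|\bA|+|\bB|$ is therefore $\nu_z$-integrable for a.e.\ $z$.

Fix such a point $z$ at which $\rho(z)>0$ and \eqref{eq:divcurl} holds. Let $\Gamma$ and $\kappa$ be given by Lemma~\ref{lem:chain} for $s=\varphi(z)$. For large $\ell$ choose
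\[
\lambda=\kappa\ell+|\bD\bv(z)|,\qquad\Lambda=\Gamma(\ell)+|\bS(z)| .
\]
Let $(\bA,\bB)\in\spt\nu_z$. If $|\bA-\bD\bv|>\lambda$, then $|\bA|>\kappa\ell$, so $\Lambda\le\kappa|\bB|+|\bS|$ by the lemma. If $|\bB-\bS|>\Lambda$, then $|\bB|>\Gamma(\ell)$, so $|\bA|>\ell$ and $\lambda\le\kappa|\bA|+|\bD\bv|$. The right-hand side of \eqref{eq:divcurl} is thus at most
\[
c\int_{\{|\bA|>\ell\}}\big(2\kappa|\bA||\bB|+|\bS||\bA|+|\bD\bv||\bB|\big)\,\dd\nu_z ,
\]
which tends to zero as $\ell\to\infty$. Since $\Lambda\to\infty$, dominated convergence on the left-hand side gives $\langle\nu_z,(\bB-\bS):(\bA-\bD\bv)\rangle=0$, that is,
\begin{equation}\label{eq:commute}
\langle\nu_z,\bB:\bA\rangle=\bS:\bD\bv\qquad\text{a.e.\ in }\{\rho>0\}.
\end{equation}
For all $\bA_0\in\X$ and $\bB_0\in\cS(\varphi(z),\bA_0)$ it follows that
\[
(\bS-\bB_0):(\bD\bv-\bA_0)=\big\langle\nu_z,(\bB-\bB_0):(\bA-\bA_0)\big\rangle\ge0 .
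\]
By maximal monotonicity, $\bS\in\cS(\varphi,\bD\bv)$ a.e.\ in $\{\rho>0\}$.

The density can vanish only in case (D) with $\varrho(-1)=0$, and then $\{\rho=0\}=\{\varphi=-1\}$. If $G(-1)=\infty$, then $G_n(s_n)\to\infty$ whenever $s_n\to-1$, because $G_n$ decreases on $(-\infty,0]$ and $G_n\to G$ on $(-1,1)$. By \eqref{eq:bounds} and Fatou's lemma, $\{\varphi=-1\}$ is a null set. Otherwise $\cS(-1,\cdot)$ is a monotone linear map $\mathbb L$. For a.e.\ $z\in\{\varphi=-1\}$ we then have $\bS=\langle\nu_z,\mathbb L\bA\rangle=\mathbb L\bD\bv$ and
\[
\langle\nu_z,\bB:\bA\rangle-\bS:\bD\bv=\big\langle\nu_z,\mathbb L(\bA-\bD\bv):(\bA-\bD\bv)\big\rangle\ge0 .
\]
This completes the proof of a).

\medskip\noindent\textbf{Step 6: energy inequality.}
We have shown that $-C_1\le\bS:\bD\bv\le\langle\nu_z,\bB:\bA\rangle$ a.e. By \eqref{eq:diss} and \eqref{eq:lsc}, $\bS:\bD\bv$ is integrable, and the dissipation in \eqref{eq:energy} does not exceed the lower limit of the approximate dissipations. Along a subsequence, the kinetic and the gradient energies converge for a.e.\ $t$, by \eqref{eq:strong} and \eqref{eq:ALS}. Next, $\liminf f_n(s_n)\ge f(s)$ whenever $s_n\to s\in I$. This is clear for interior points. For $s=\pm1$ it follows from the continuity of $f$ and the uniform bound $\pm f_n'\ge-C$ between $0$ and $\pm2$. Fatou's lemma, \eqref{eq:fn} and \eqref{eq:ALS} now give $\int_\Omega f(\varphi(t))\dx\le\liminf\int_\Omega f_n(\varphi_n(t))\dx$. Since $\limsup E_n(\bv_0,\varphi_0)\le E(\bv_0,\varphi_0)$, we obtain d). Theorem~\ref{thm:main} is proved.\qed

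\begin{remark}\label{rem:AB}
If a continuous monotone stress satisfies (A2)(ii) and is bounded by $C(1+|\bA|^{p-1})$, as in \cite{AB}, then its trace free part satisfies (A2). Assume in addition, as in \cite{AB}, case (R) with $m=1$, $\partial\Omega\in C^4$, $|f'''(s)|\le C(1+|s|)$, and $\varphi_0\in B^3_{2,4}(\Omega)$ with $\partial_{\cN}\varphi_0=0$. Then the bootstrap used there applies to our solution. Indeed, $\varphi$ solves $\partial_t\varphi+\Delta^2\varphi=F$ with Neumann conditions for $\varphi$ and $\Delta\varphi$, where $F=\Delta f'(\varphi)-\bv\cdot\nabla\varphi$. We have
\[
\|F\|_{2}\le C\big(\|\varphi\|_{W^{2,6}}+\|\varphi\|_{H^2}^2\big),\qquad\|\varphi\|_{H^2}^2\le C(1+\|\nabla\mu\|_2).
\]
So $F\in L^2(Q_T)$, and maximal regularity gives $\varphi\in L^\infty(0,T;H^2)\cap L^2(0,T;H^4)\subset L^4(0,T;H^3)$. Hence $F\in L^4(0,T;L^2)$, and maximal $L^4$-$L^2$-regularity \cite[Theorem~2.3]{DHP} gives $\varphi\in W^{1,4}(0,T;L^2)\cap L^4(0,T;H^4)$. This is the regularity stated in \cite{AB}.
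\end{remark}

\appendix
\section{Appendix: Solenoidal Truncation in $L^1$}\label{app:trunc}

Recall that $[\bH]_\Lambda=\min\{1,\Lambda/|\bH|\}\bH$. The following theorem replaces the truncation of \cite{BDS}, which needs bounds for $\nabla\bu_n$ and $\bH_n$ in a pair of dual reflexive Lebesgue spaces.

\begin{theorem}\label{thm:trunc}
Let $U=B\times(t_1,t_2)$ be a bounded cylinder over a ball $B\subset\R^d$, and let $1<q_0<\infty$. Let $\bu_n\in L^1(t_1,t_2;W^{1,1}(B)^d)$, $\bH_n\in L^1(U;\X)$, $\bK_n\in L^{q_0}(U)^{d\times d}$ and $\bg_n\in L^1(U)^d$ satisfy $\Div\bu_n=0$ and
\begin{equation}\label{eq:A1}
\partial_t\bu_n=\Div(\bH_n+\bK_n)+\bg_n\qquad\text{up to a gradient in }U .
\end{equation}
Assume that $\bu_n\to0$ in $L^1(U)$ and that $(\bg_n)$ is bounded in $L^1(U)$. Then, for all $\lambda,\Lambda>0$ and $\zeta\in C_0^\infty(U;[0,1])$,
\begin{multline*}
\limsup_{n\to\infty}\Big|\int_U\zeta\,[\bH_n]_\Lambda:\bD\bu_n\dz\Big|\\
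\le c\limsup_{n\to\infty}\int_U\big(\Lambda(|\bD\bu_n|-\lambda)_++\lambda(|\bH_n|-\Lambda)_+\big)\dz+C\limsup_{n\to\infty}\|\bK_n\|_{L^{q_0}(U)},
\end{multline*}
where $c=c(d)$ and $C=C(d,q_0,U,\lambda,\Lambda)$.
\end{theorem}

\begin{proof}
Replace $(\bu_n,\bH_n,\bK_n,\bg_n)$ by $(\bu_n/\lambda,\bH_n/\Lambda,\bK_n/\Lambda,\bg_n/\Lambda)$ evaluated at $(x,\lambda t/\Lambda)$. This preserves \eqref{eq:A1} and multiplies the two integrals in the assertion by the same factor. So we may assume $\lambda=\Lambda=1$. We omit the index $n$ and write $\bE=\bD\bu$. Constants $c$ depend only on $d$.

Distances in $\R^{d+1}$ refer to the parabolic metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. Let $h>0$ be so small that the $3h$-neighborhood of $\spt\zeta$ lies in $U$ and
\[
\beta:=h\|\nabla\zeta\|_\infty+h^2\|\partial_t\zeta\|_\infty\le1 .
\]
Let $U'$ be the $h$-neighborhood of $\spt\zeta$. Throughout, $0<r\le h$.

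\medskip\noindent\textbf{Step 1: decomposition into scales.}
The symbol $*$ denotes convolution in $x$, and $\theta_r=r^{-d}\theta(\cdot/r)$ for a kernel $\theta$ on $\R^d$. Fix a real, radial $\theta\in C_0^\infty(B_{1/2}(0))$, $\theta\ne0$, and put
\[
\psi=\Delta\theta,\qquad\Psi=\psi*\psi,\qquad\Phi(x)=\int_1^\infty\Psi_\tau(x)\frac{\dd\tau}\tau=\int_0^1\Psi(\tau x)\tau^{d-1}\,\dd\tau .
\]
The kernel $\Psi$ is radial, has mean zero and is supported in $B_1(0)$. Hence $\Phi$ is smooth and vanishes outside $B_1(0)$. Moreover,
\begin{equation}\label{eq:calderon}
\int_r^h\Psi_\tau\frac{\dd\tau}\tau=\Phi_r-\Phi_h .
\end{equation}
This identity holds for any $0<r<h$. Taking Fourier transforms and letting the endpoints tend to $0$ and $\infty$, we see that $\int\Phi\dx=\int_0^\infty\widehat\psi(\tau\xi)^2\frac{\dd\tau}\tau>0$ for $\xi\neq0$. We normalize $\theta$ so that $\int\Phi\dx=1$.

For vector fields $\bw$ define
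\[
L_r\bw=r^2(\Delta-\nabla\Div)(\theta_r*\bw).
\]
The operator $L_r$ is symmetric, its values are solenoidal, and $L_r\bw=\psi_r*\bw$ if $\Div\bw=0$. Put $\by_r=L_r\bu$. We use $\Delta\bu=2\Div\bE$, and we test \eqref{eq:A1} with fields in the range of $L_r$. In the $2h$-neighborhood of $\spt\zeta$ this gives
\begin{equation}\label{eq:yr}
\by_r=2r^2\Div(\theta_r*\bE),\qquad\bD L_r\by_r=\Psi_r*\bE,\qquad\partial_t\by_r=L_r\big(\Div(\bH+\bK)+\bg\big).
\end{equation}
In particular, $\by_r$ and $\Psi_r*\bE$ have representatives which are absolutely continuous in $t$. They agree with the original functions at all Lebesgue points of $t\mapsto\bu(t)\in W^{1,1}(B)$, so the exceptional times do not depend on $r$ and $x$. With $W=|\bE|+|\bH|+|\bK|+h|\bg|$ we obtain in $U'$, for a.e.\ $t$,
\begin{equation}\label{eq:kernel}
\frac{|\by_r|}r+r|\partial_t\by_r|+|\Psi_r*\bE|+r^2|\partial_t(\Psi_r*\bE)|+|\Phi_r*\bE|\le c\fint_{B_r(x)}W(x',t)\,\dd x' .
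\end{equation}
Also $|\Phi_h*\bE|\le c\,b(t)$ in $U'$, where $b(t)=h^{-d-1}\|\bu(t)\|_{L^1(B)}$.

\medskip\noindent\textbf{Step 2: the bad set.}
Let
\[
F=(|\bE|-1)_++(|\bH|-1)_++|\bK|+h|\bg|+b\quad\text{in }U,\qquad F=0\quad\text{outside }U .
\]
Then $W+b\le2+F$ in $U$. Let $\cO$ be the union of all open cylinders
\[
Z=B_{2^ia}(x)\times(t-a^2,t+a^2),\quad i\in\{0,1,2,\dots\},\ a>0,\qquad\text{with }\fint_ZF\dz>2^i .
\]
For fixed $i$, these cylinders become parabolic balls after a dilation in $x$. By Vitali's covering lemma their union has measure at most $c\,2^{-i}\|F\|_1$. Summing over $i$, we get
\begin{equation}\label{eq:badset}
|\cO|\le c\|F\|_1 .
\end{equation}
Let $\delta(z)$ be the distance from $z$ to $\R^{d+1}\setminus\cO$. We claim that
\begin{equation}\label{eq:pointwise}
\frac{|\by_r(z)|}r+|\Psi_r*\bE(z)|+\Big|\int_r^h\Psi_\tau*\bE(z)\frac{\dd\tau}\tau\Big|\le c\qquad\text{if }z\in U',\ \delta(z)\le5r .
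\end{equation}
For such $z=(x,t)$, each of the cylinders $Z$ with center $z$ and $a=6r$ meets the complement of $\cO$. So the mean of $F$ over it is at most $2^i$. Put $J=(t-r^2,t+r^2)$. Choosing $i$ with $2^{i-1}r<\tau\le2^ir$, we infer
\begin{equation}\label{eq:flat}
\fint_{B_\tau(x)\times J}(W+b)\dz\le c\,\frac\tau r\qquad\text{for }r\le\tau\le h .
\end{equation}
An absolutely continuous function $g$ satisfies $|g(t)|\le\fint_J|g|+\int_J|g'|$. Together with \eqref{eq:kernel} and \eqref{eq:flat} for $\tau=r$, this bounds the first two terms in \eqref{eq:pointwise}. For the third term take $g=\int_r^h\Psi_\tau*\bE(x,\cdot)\frac{\dd\tau}\tau$. By \eqref{eq:calderon} we have $|g|\le|\Phi_r*\bE|+cb$, so $\fint_J|g|\le c$. By \eqref{eq:kernel} and \eqref{eq:flat},
\[
\int_J|g'|\le c\int_r^h\frac{r^2}{\tau^2}\,\frac\tau r\,\frac{\dd\tau}\tau\le c .
\]
This proves \eqref{eq:pointwise}. The flat cylinders with $i\ge1$ were included in $\cO$ for the sake of this last estimate.

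\medskip\noindent\textbf{Step 3: the truncation.}
Let $\chi_r$ be the space-time convolution of $1_{\{\delta<2r\}}$ with a parabolically rescaled standard mollifier supported in the parabolic ball of radius $r$. Then $0\le\chi_r\le1$ and
\[
\chi_r=1\ \text{ on }\{\delta\le r\},\qquad\chi_r=0\ \text{ on }\{\delta\ge3r\},\qquad|\partial_t\chi_r|\le cr^{-2}1_{\{r\le\delta\le3r\}} .
\]
For $0<\eps<h$ define
\[
\bet_r=L_r(\zeta\chi_r\by_r),\qquad\bet=\int_\eps^h\bet_r\frac{\dd r}r .
\]
These fields are solenoidal and compactly supported in $U'$. By \eqref{eq:pointwise} we have $|\bet_r|\le cr$, and so $|\bet|\le ch$. By \eqref{eq:yr} we can write $\bD\bet_r=\zeta\chi_r\,\Psi_r*\bE+\bC_r$, where the commutator satisfies
\[
|\bC_r(x,t)|\le\frac cr\fint_{B_{r/2}(x)}\big|(\zeta\chi_r)(x',t)-(\zeta\chi_r)(x,t)\big|\,|\by_r(x',t)|\,\dd x' .
\]
If the integrand is nonzero, then $(x,t)$ and $(x',t)$ both lie in $U'\cap\{\delta\le4r\}$, and hence $|\by_r(x',t)|\le cr$. If $\delta(x,t)\le r/2$, then $\chi_r=1$ at both points. Therefore
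\[
|\bC_r|\le c\big(r\|\nabla\zeta\|_\infty+1_{\{r/2\le\delta\le4r\}}\big),\qquad\int_\eps^h|\bC_r|\frac{\dd r}r\le c(\beta+1_\cO).
\]
Next fix $z\in U'$ and put $r_*=\min\{h,\max\{\eps,\delta(z)\}\}$. For $r_*<r<h$ we have $\chi_r(z)=1$. For $\eps<r<r_*$ we have $\chi_r(z)=0$ unless $\delta(z)/3<r<\delta(z)$. Using \eqref{eq:pointwise} in the latter range, we arrive at
\[
\Big|\bD\bet-\zeta\int_{r_*}^h\Psi_r*\bE\,\frac{\dd r}r\Big|\le c(\beta+1_\cO).
\]
The integral vanishes if $r_*=h$. Otherwise $\delta(z)\le r_*$, and it is bounded by \eqref{eq:pointwise}. Outside $\cO$ we have $r_*=\eps$. Consequently
\begin{equation}\label{eq:Deta}
|\bD\bet|\le c\quad\text{a.e.\ in }U,\qquad\big|\bD\bet-\zeta\,(\Phi_\eps-\Phi_h)*\bE\big|\le c\beta\quad\text{a.e.\ in }U\setminus\cO .
\end{equation}

\medskip\noindent\textbf{Step 4: testing the equation.}
Multiply the last identity in \eqref{eq:yr} by $\zeta\chi_r\by_r$ and integrate with respect to $\dd z\,\frac{\dd r}r$. Since $L_r$ and $\bH$ are symmetric,
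\[
\int_U\bH:\bD\bet\dz=\frac12\int_\eps^h\!\!\int_U\partial_t(\zeta\chi_r)|\by_r|^2\dz\,\frac{\dd r}r-\int_U\bK:\nabla\bet\dz+\int_U\bg\cdot\bet\dz .
\]
By \eqref{eq:pointwise} we have $|\partial_t(\zeta\chi_r)||\by_r|^2\le c\,(r^2\|\partial_t\zeta\|_\infty+1_{\{r\le\delta\le3r\}})$. So the first term on the right is bounded by $c(\beta|U|+|\cO|)$. The second is bounded by $C\|\bK\|_{q_0}$, by \eqref{eq:Deta} and Korn's inequality in $L^{q_0'}$. The third is bounded by $ch\|\bg\|_1\le c\|F\|_1$. On the left we use $|\bH-[\bH]_1|\le F$, $|[\bH]_1|\le1$ and \eqref{eq:Deta}. With \eqref{eq:badset} we obtain
\[
\Big|\int_{U\setminus\cO}\zeta\,[\bH]_1:(\Phi_\eps-\Phi_h)*\bE\dz\Big|\le c\big(\|F\|_1+\beta|U|\big)+C\|\bK\|_{q_0} .
\]
As $\eps\to0$, we have $\Phi_\eps*\bE\to\bE$ in $L^1(\spt\zeta)$. Moreover $|\Phi_h*\bE|\le cF$ on $\spt\zeta$, and $\int_{U\cap\cO}|\bE|\dz\le|\cO|+\|F\|_1$. Hence
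\[
\Big|\int_U\zeta\,[\bH]_1:\bE\dz\Big|\le c\big(\|F\|_1+\beta|U|\big)+C\|\bK\|_{q_0} .
\]
We restore the index $n$ and let $n\to\infty$ with $h$ fixed. The contribution of $b$ to $\|F\|_1$ vanishes, because $\bu_n\to0$ in $L^1(U)$. Finally $h\to0$ removes $\beta$ and $h\sup_n\|\bg_n\|_1$.
\end{proof}

\section{Appendix: Monotone Constitutive Laws}\label{app:mono}

In this appendix $s\in I$ is fixed, and we write $\cS$ for $\cS(s,\cdot)$.

\begin{lemma}\label{lem:frame}
There is $\gamma=\gamma(d)>0$ with the following property. If $\cS$ is monotone and satisfies \eqref{eq:frame}, then $\bB:\bA\ge\gamma|\bB||\bA|$ for all $\bA\in\X$ and $\bB\in\cS(\bA)$.
\end{lemma}
\begin{proof}
For $\bA,\bB\in\X$ consider the homogeneous polynomial
\[
P(x)=|x|^2\,\bA x\cdot\bB x-(x\cdot\bA x)(x\cdot\bB x).
\]
For a unit vector $\be$ and the reflection $\bO=\mathbf I-2\be\otimes\be$, a direct computation gives
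\[
(\bB-\bO\bB\bO):(\bA-\bO\bA\bO)=8P(\be).
\]
Hence $P\ge0$ if $\bB\in\cS(\bA)$. Since $\bA$ and $\bB$ are trace free, the mean of $P$ over the unit sphere is
\[
\Big(\frac1d-\frac2{d(d+2)}\Big)\bB:\bA=\frac{\bB:\bA}{d+2}.
\]
Suppose that $P\ge0$ and $\bB:\bA\le0$. Then $P=0$. The polynomial $|x|^2$ is irreducible over $\R$, so it divides $x\cdot\bA x$ or $x\cdot\bB x$. Thus $\bA$ or $\bB$ is a multiple of the identity, and being trace free it is zero. It follows that $\bB:\bA$ is positive on the compact set $\{|\bA|=|\bB|=1,\ P\ge0\}$. Its minimum there is the required $\gamma$.
\end{proof}

The second lemma compares the size of the stress in different directions, at the price of a fixed dilation of the argument.

\begin{lemma}\label{lem:chain}
Assume (A2), and let $\Gamma(\ell)=\sup\{|\bB|:\bB\in\cS(\bA),\ |\bA|\le\ell\}$. Then $\Gamma(\ell)<\infty$, and $\Gamma(\ell)\to\infty$ as $\ell\to\infty$. There is $\kappa\ge1$ such that for all sufficiently large $\ell$
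\[
\Gamma(\ell)\le\kappa|\bB|\qquad\text{whenever }\bB\in\cS(\bA),\ |\bA|\ge\kappa\ell .
\]
\end{lemma}
\begin{proof}
The first two assertions follow from (A2)(i) and (ii), since $p>1$. Write $\bA^\circ=\bA/|\bA|$. Let $\bB_0\in\cS(\bA_0)$ and $\bB_1\in\cS(\bA_1)$, where
\begin{equation}\label{eq:link}
|\bA_0|\ge\ell_0,\qquad|\bA_1|\ge\tfrac8\gamma|\bA_0|,\qquad|\bA_1^\circ-\bA_0^\circ|\le\tfrac\gamma4 .
\end{equation}
The matrix $\bE=(\bA_1-\bA_0)^\circ$ satisfies $|\bE-\bA_1^\circ|\le2|\bA_0|/|\bA_1|\le\gamma/4$, and so $|\bE-\bA_0^\circ|\le\gamma/2$. Monotonicity and (A2)(iii) give
\begin{equation}\label{eq:linkest}
|\bB_1|\ge\bB_1:\bE\ge\bB_0:\bE\ge\bB_0:\bA_0^\circ-\tfrac\gamma2|\bB_0|\ge\tfrac\gamma2|\bB_0| .
\end{equation}
Let $k=\lceil4\pi/\gamma\rceil$ and $\kappa=(8/\gamma)^k$. Suppose that $\ell_0\le|\bA_0|\le\ell$ and $|\bA|\ge\kappa\ell$. Since $\dim\X\ge2$, we can join $\bA_0^\circ$ to $\bA^\circ$ by an arc of length at most $\pi$ on the unit sphere. Divide it into $k$ equal parts and let the norms increase geometrically. This yields $\bA_0,\bA_1,\dots,\bA_k=\bA$ such that consecutive matrices satisfy \eqref{eq:link}. By \eqref{eq:linkest},
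\[
|\bB_0|\le(2/\gamma)^k|\bB|\le\kappa|\bB|\qquad\text{for all }\bB_0\in\cS(\bA_0),\ \bB\in\cS(\bA).
\]
If $\ell$ is so large that $\Gamma(\ell)>\Gamma(\ell_0)$, the supremum of the left-hand side over all such $\bA_0$ and $\bB_0$ is $\Gamma(\ell)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H.~Abels and D.~Breit. Weak solutions for a non-Newtonian diffuse interface model with different densities. \emph{Nonlinearity}, 29:3426--3453, 2016. arXiv:1509.05663.

\bibitem{ADG1} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem{ADG2} H.~Abels, D.~Depner, and H.~Garcke. On an incompressible Navier-Stokes/Cahn-Hilliard system with degenerate mobility. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:1175--1190, 2013.

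\bibitem{ADT} H.~Abels, L.~Diening, and Y.~Terasawa. Existence of weak solutions for a diffuse interface model of non-Newtonian two-phase flows. \emph{Nonlinear Anal. Real World Appl.}, 15:149--157, 2014.

\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.}, 86:125--145, 1984.

\bibitem{Ball} J.~M. Ball. A version of the fundamental theorem for Young measures. In \emph{PDEs and Continuum Models of Phase Transitions}, pages 207--215. Springer, 1989.

\bibitem{BDF} D.~Breit, L.~Diening, and M.~Fuchs. Solenoidal Lipschitz truncation and applications in fluid mechanics. \emph{J. Differential Equations}, 253:1910--1942, 2012.

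\bibitem{BDS} D.~Breit, L.~Diening, and S.~Schwarzacher. Solenoidal Lipschitz truncation for parabolic PDEs. \emph{Math. Models Methods Appl. Sci.}, 23:2671--2700, 2013.

\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{BGMS} M.~Bul\'\i\v cek, P.~Gwiazda, J.~M\'alek, and A.~\'Swierczewska-Gwiazda. On unsteady flows of implicitly constituted incompressible fluids. \emph{SIAM J. Math. Anal.}, 44:2756--2801, 2012.

\bibitem{BGSW} M.~Bul\'\i\v cek, P.~Gwiazda, J.~Skrzeczkowski, and J.~Wo\'znicki. Non-Newtonian fluids with discontinuous-in-time stress tensor. arXiv:2209.10695.

\bibitem{Cal} A.~P. Calder\'on. Intermediate spaces and interpolation, the complex method. \emph{Studia Math.}, 24:113--190, 1964.

\bibitem{CDM} S.~Conti, G.~Dolzmann, and S.~M\"uller. The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$. \emph{C. R. Math. Acad. Sci. Paris}, 349:175--178, 2011.

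\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.}, 257:193--224, 2007.

\bibitem{DRW} L.~Diening, M.~R\r u\v zi\v cka, and J.~Wolf. Existence of weak solutions for unsteady motions of generalized Newtonian fluids. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 9:1--46, 2010.

\bibitem{DHM} G.~Dolzmann, N.~Hungerb\"uhler, and S.~M\"uller. Non-linear elliptic systems with measure-valued right hand side. \emph{Math. Z.}, 226:545--574, 1997.

\bibitem{EG} C.~M. Elliott and H.~Garcke. On the Cahn-Hilliard equation with degenerate mobility. \emph{SIAM J. Math. Anal.}, 27:404--423, 1996.

\bibitem{GS} P.~Gwiazda and A.~\'Swierczewska-Gwiazda. On non-Newtonian fluids with a property of rapid thickening under different stimulus. \emph{Math. Models Methods Appl. Sci.}, 18:1073--1092, 2008.

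\bibitem{KCR} N.~Kim, L.~Consiglieri, and J.~F. Rodrigues. On non-Newtonian incompressible fluids with phase transitions. \emph{Math. Methods Appl. Sci.}, 29:1523--1541, 2006.

\bibitem{KL} J.~Kinnunen and J.~L. Lewis. Very weak solutions of parabolic systems of $p$-Laplacian type. \emph{Ark. Mat.}, 40:105--132, 2002.

\bibitem{Ko} S.~Ko. Existence of global weak solutions for unsteady motions of incompressible chemically reacting generalized Newtonian fluids. arXiv:1803.08020.

\bibitem{LDG} F.~Li, X.~Duan, and Z.~Guo. Well-posedness for a diffuse interface model of non-Newtonian two-phase flows. arXiv:2511.08876.

\bibitem{Lio} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics. Vol.~1: Incompressible Models}. Oxford University Press, 1996.

\bibitem{Mue} S.~M\"uller. Variational models for microstructure and phase transitions. In \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Math. 1713, pages 85--210. Springer, 1999.

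\bibitem{Sim} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\end{thebibliography}

\end{document}
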